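\documentclass[11pt,letterpaper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diver}{div}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\supp}{supp}
\newcommand{\ve}{\varepsilon}
\newcommand{\Hm}{\mathcal H^{n-1}}
\newcommand{\R}{\mathbb R}

\begin{document}

\title{Aspherical summands and almost complete metrics of positive scalar curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 53C21; Secondary 53C18, 49Q05}

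\begin{abstract}
Let $Y$ be the connected sum of a closed aspherical $n$-manifold, $n\geq3$, with an arbitrary manifold. We determine how far from complete a metric $g$ of positive scalar curvature on $Y$ has to be. If $\lambda^2g$ is complete, then
\[
\int_1^\infty\vol_g\{\lambda>t\}^{\frac n{3n-2}}\,dt=\infty,
\]
and this condition cannot be improved, even when $Y$ is a once-punctured aspherical manifold.

Call a metric almost complete if the integral is finite for some such $\lambda$. We prove Gromov's non-compact domination conjecture and an integral bound for simplicial volume for almost complete metrics. We also show that such a metric on $Y$ with nonnegative scalar curvature is flat.
\end{abstract}

\maketitle

\section{Introduction}

Schoen--Yau \cite{SY79} and Gromov--Lawson \cite{GL80} proved that tori carry no metric of positive scalar curvature, and the same was conjectured for every closed \emph{aspherical} manifold, that is, every closed manifold with contractible universal cover. This was shown by Gromov--Lawson \cite{GL83} in dimension three, by Chodosh--Li \cite{CL24} in dimensions four and five, and independently by Gromov \cite{Gro20} in dimension five. A recent preprint of OpenAI \cite{OAI26a} treats all dimensions. We use the result in the following form.

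\begin{theorem}[{\cite{GL83,CLL23} for $n\leq5$, \cite[Corollary 1.4]{OAI26a} for all $n$}]\label{Thm: closed}
A closed oriented $n$-manifold with a map of non-zero degree to a closed oriented aspherical $n$-manifold admits no metric of positive scalar curvature.
\end{theorem}

On non-compact manifolds a hypothesis at infinity is needed, and the usual one is completeness. Complete metrics of positive scalar curvature on $\mathbb T^n\#X$ were ruled out by Chodosh--Li \cite{CL24} for $n\leq7$ and by Wang--Zhang \cite{WZ22} for spin $X$. Chen, Chu and Zhu \cite[Theorem 1.2]{CCZ23} ruled them out on $N\#X$, where $N$ is closed aspherical of dimension $3$, $4$ or $5$ and $X$ is arbitrary. This answered Gromov's question on punctured aspherical manifolds. S.~Chen \cite{Che26} recently gave a second proof. Adapting a method of Wang and Zhu, she showed that a complete orientable manifold of positive scalar curvature and dimension $3\leq n\leq7$ is exhausted by domains which carry positive scalar curvature with minimal boundary. Together with Theorem \ref{Thm: closed}, this gives the theorem of Chen--Chu--Zhu for $n\leq7$.

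Another line of work concerns singular sets, which are a mild failure of completeness. Bi and Zhu \cite[Theorem D]{BZ26} consider compact enlargeable spaces that are Ahlfors regular and satisfy a Poincar\'e inequality. They exclude positive scalar curvature if the singular set has Assouad codimension greater than $3-\frac2n$, prove rigidity in codimension greater than $3-\frac1{n-1}$, and give an example suggesting that $3-\frac2n$ is the right threshold. Related results for $L^\infty$-metrics are due to Wang--Wang--Xie \cite{WWX26} and Khuri--Wang--Wang \cite{KWW26}. All of these require uniform control of the metric near the singular set, whereas the ends in \cite{CCZ23} are arbitrary. This leads to

\begin{question}
With no assumption on the geometry of the ends, how far from complete must a metric of positive scalar curvature on $N\#X$ be?
\end{question}

Every metric is conformal to a complete one \cite{NO61}, so incompleteness can be measured by the size of the conformal factor that is needed. Our main result is the following.

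\begin{theorem}\label{Thm: main}
Let $N^n$, $n\geq3$, be a closed aspherical manifold, let $X$ be any $n$-manifold, and let $g$ be a metric of positive scalar curvature on $Y=N\#X$. If $\lambda$ is a positive continuous function such that $\lambda^2g$ is complete, then
\begin{equation}\label{Eq: main}
\int_1^\infty\vol_g\{\lambda>t\}^{\frac n{3n-2}}\,dt=\infty .
\end{equation}
\end{theorem}

The theorem of Chen--Chu--Zhu is the case $\lambda\equiv1$, $n\leq5$. The next result shows that \eqref{Eq: main} is the exact restriction, for every $N$ and already for $X=\R^n$.

\begin{theorem}\label{Thm: sharp}
Let $Y^n$, $n\geq3$, be the interior of a compact manifold with non-empty boundary. Then $Y$ has a metric $g$ of positive scalar curvature with the following property. For every non-increasing $m:[1,\infty)\to(0,\infty)$ with $\int_1^\infty m^{\frac n{3n-2}}\,dt=\infty$ there is a continuous $\lambda\geq1$ such that $\lambda^2g$ is complete and $\vol_g\{\lambda>t\}\leq m(t)$ for all $t\geq1$.
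\end{theorem}

\begin{corollary}\label{Cor: volume}
Let $(Y,g)$ be as in Theorem \ref{Thm: main}, and let $\overline Y$ be its metric completion. Then
\begin{itemize}
\item[(i)] there is $c>0$ such that $\vol_g\{x\in Y:\dist(x,\overline Y\setminus Y)<r\}\geq c\,r^{3-\frac2n}$ for all small $r>0$, and the exponent is optimal;
\item[(ii)] every complete metric conformal to $g$ has infinite volume.
\end{itemize}
\end{corollary}

\begin{definition}
A metric $g$ on an $n$-manifold is \emph{almost complete} if there is a positive continuous function $\lambda$ such that $\lambda^2g$ is complete and the integral in \eqref{Eq: main} is finite.
\end{definition}

Theorem \ref{Thm: main} comes from an exhaustion theorem which assumes nothing about curvature or topology. For $V=R_g$, it extends \cite[Proposition 1.11]{Che26} from complete to almost complete metrics and from $n\leq7$ to all dimensions.

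\begin{theorem}\label{Thm: exhaustion}
Let $(M^n,g)$, $n\geq3$, be almost complete, let $K\subset M$ be compact, and let $V$ be a positive smooth function on $M$. Then there are a smooth compact domain $D$ containing $K$ in its interior and a metric $\tilde g=e^{2\varphi}g$ on $D$ such that
\[
e^{2\varphi}R_{\tilde g}>R_g-V\ \text{ in }D,\qquad H_{\tilde g}>0\ \text{ on }\partial D.
\]
\end{theorem}

Gromov's non-compact domination conjecture \cite{Gro19} predicts that a closed manifold dominated by a complete manifold of positive scalar curvature is dominated by a closed one. We obtain it for almost complete metrics, along with a quantitative version. Write $\|\cdot\|$ for simplicial volume and $R_-=\max\{-R,0\}$. Let $a_n$ be the largest constant such that $\int_ZR_-^{n/2}\geq a_n\|Z\|$ for all closed oriented Riemannian $n$-manifolds $Z$. By \cite{OAI26b}, $a_n>0$.

\begin{theorem}\label{Thm: domination}
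Let $(M^n,g)$, $n\geq3$, be oriented and almost complete, let $N^n$ be closed and oriented, and let $f:M\to N$ be continuous and constant outside a compact set.
\begin{itemize}
\item[(i)] If $R_g>0$, then some closed oriented manifold of positive scalar curvature maps to $N$ with degree $\deg f$.
\item[(ii)] With no sign condition on $R_g$, we have $\int_M(R_g)_-^{n/2}\geq a_n|\deg f|\,\|N\|$.
\end{itemize}
\end{theorem}

\begin{remark}
This covers the quasi-proper maps of non-zero degree in \cite[Definition 1.7]{CCZ23}. Such a map has finitely many limit values at infinity, so it becomes constant outside a compact set once we collapse a ball in $N$ containing them.
\end{remark}

Rigidity holds under the same hypothesis as the obstruction.

\begin{theorem}\label{Thm: rigidity}
In Theorem \ref{Thm: domination}, suppose that $N$ is aspherical, $\deg f\neq0$ and $R_g\geq0$. Then $(M,g)$ is isometric to the complement, in a closed flat manifold, of a closed set of Hausdorff dimension at most $n-3+\frac2n$. In particular, for $N$ and $X$ as in Theorem \ref{Thm: main}, every almost complete metric of nonnegative scalar curvature on $N\#X$ is flat.
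\end{theorem}

\begin{remark}
The preprint \cite{OAI26a} enters only through Theorem \ref{Thm: closed} for $n\geq6$, and \cite{OAI26b} only through the positivity of $a_n$. The proofs of Theorems \ref{Thm: sharp}, \ref{Thm: exhaustion} and \ref{Thm: domination} use neither. Our results do not contain \cite[Theorem D]{BZ26}, where the singular set may carry the fundamental group.
\end{remark}

\subsection{Outline of the proof}

\subsubsection{On the proof of Theorem \ref{Thm: main}}
Once Theorem \ref{Thm: exhaustion} is known, we double $D$ and apply Theorem \ref{Thm: closed}. The domain $D$ is built in three steps.

On a complete manifold one obtains from the distance function a \emph{shielding function} $h$, as in \cite{CL24,LUY24}. It vanishes on $K$, is large far away, and satisfies $V+\frac n{n-1}h^2-2|\nabla h|>0$. An almost complete metric need not have one. In the first step we produce one after a conformal change, by solving a semilinear Neumann problem with an absorption term adapted to the distribution function of $\lambda$. Absorption plays the role it has in the theory of removable singularities \cite{BP84}. The only global estimate needed is the integral of the equation, so the geometry of the ends does not enter.

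The second step follows the idea of Wang--Zhu and S.~Chen, see \cite[Section 2]{Che26}. A $\mu$-bubble for $h$ may have negative mean curvature, but its minimizing property gives a trace inequality which compensates for this.

For $n\geq8$ the bubble may be singular. Gromov \cite{Gro14} smooths such boundaries by passing to inner parallel sets, but we must keep the trace inequality too. In the third step we show that a level set of a mollified power of the distance function has, at each point, either large positive mean curvature or a nearly flat neighborhood. Only the nearly flat part needs a trace estimate, and there it follows from a John condition of the kind studied by David--Semmes \cite{DS98}.

\subsubsection{On the proof of Theorem \ref{Thm: rigidity}}
Kazdan's deformation \cite{Kaz82} shows that $g$ is Ricci-flat. Volume comparison and the splitting theorem are not available for incomplete metrics. We replace them by Bochner's formula for $q$-harmonic functions with $q$ close to $1$. A very small power of the gradient is then a subsolution, and it is integrable enough for our cut-off functions.

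\medskip

Section \ref{Sec: prelim} contains preliminaries. Theorems \ref{Thm: main}, \ref{Thm: exhaustion} and \ref{Thm: domination} are proved in Section \ref{Sec: main}, Theorem \ref{Thm: sharp} and Corollary \ref{Cor: volume} in Section \ref{Sec: sharp}, and Theorem \ref{Thm: rigidity} in Section \ref{Sec: rigidity}.

\section{Preliminaries}\label{Sec: prelim}

\subsection{Set-up and notations}
Manifolds and domains are connected, and $n\geq3$. We fix
\[
p=3-\frac2n,\qquad a=p-2=\frac{n-2}n\in\Big[\frac13,1\Big),\qquad\kappa=\frac{n-2}{n-1},\qquad\gamma=\frac4\kappa.
\]
Mean curvature is taken with respect to the outward normal $\nu$, so that it is positive for a Euclidean ball. If $\hat g=e^{2\psi/(n-1)}g=u^{4/(n-2)}g$, then
\begin{equation}\label{Eq: conformal}
\begin{split}
e^{\frac{2\psi}{n-1}}R_{\hat g}&=R_g-2\Delta\psi-\kappa|\nabla\psi|^2=R_g-\gamma u^{-1}\Delta u,\\
e^{\frac{\psi}{n-1}}H_{\hat g}&=H_g+\partial_\nu\psi=H_g+\tfrac\gamma2u^{-1}\partial_\nu u.
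\end{split}
\end{equation}
Almost completeness is preserved by finite covers and by bi-Lipschitz changes of the metric.

\subsection{Cut-off functions}
In this subsection and the next, $(M,g)$ is almost complete.

\begin{lemma}\label{Lem: cutoff}
There is a continuous function $\varrho\geq0$ in $L^p(M)$ such that
\begin{itemize}
\item[(i)] $\mu(t):=\vol\{\varrho>t\}$ satisfies $I:=\int_0^\infty\mu^{1/p}\,dt<\infty$;
\item[(ii)] for every compact $K$ and $\ve>0$ there is $\phi\in C_c^\infty(M,[0,1])$ with $\phi=1$ on $K$ and $|\nabla\phi|\leq\ve(1+\varrho)$.
\end{itemize}
\end{lemma}

\begin{proof}
Put $\varrho=(\lambda-2)_+$. Then (i) holds. Since $t\mu(t)^{1/p}\leq I$, we get $\int\varrho^p=p\int t^{p-1}\mu\,dt\leq pI^p$. Choose a smooth $\lambda'$ with $\frac12(1+\varrho)\leq\lambda'\leq1+\varrho$. As $\lambda\leq4\lambda'$, the metric $\lambda'^2g$ is complete, so it has cut-off functions with arbitrarily small gradient. These satisfy (ii).
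\end{proof}

\subsection{Weight functions}

\begin{lemma}\label{Lem: weights}
There are a smooth function $\beta:(0,\infty)\to(0,1]$ and increasing diffeomorphisms $z,w,\Phi,\Psi$ of $(0,\infty)$ such that, with $\Phi(0)=0$,
\begin{itemize}
\item[(i)] $\beta z=8t$, \ $w'/w=(a+\beta)z'/z$, \ $\Psi'=wz'/z$, \ and $\Phi=tzw$;
\item[(ii)] $\Phi(ct)\leq c^{13/6}\Phi(t)$ for $0\leq c\leq1$, and $\Psi'\leq\Phi'/(tz)$;
\item[(iii)] $s\,z(t)w(t)\leq\Phi(s)+\Phi(t)$ for $s\geq0$ and $t>0$;
\item[(iv)] $\int_M\Phi(\varrho)<\infty$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $b(t)=t\mu(t)^{1/p}+\min\{t,t^{-1}\}$, which is integrable for $dt/t$, and put
\[
\beta(t)=c_0\int_0^\infty\frac{b(s)}{\cosh\left(\frac18\log\frac ts\right)}\,\frac{ds}s
\]
with $c_0>0$ so small that $\beta\leq1$. Then $|t\beta'|\leq\beta/8$ and $\int_0^\infty\beta\,dt/t<\infty$. Since $b(t)/t$ is non-increasing, $b\geq b(t)/2$ on $[t/2,t]$. Hence $b\leq C\beta$, and so $t^p\mu\leq C\beta^p$.

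Define $z=8t/\beta$, so that $\frac78\leq tz'/z\leq\frac98$, and
\[
w=z^a\exp\Big(\int_0^t\beta\,d\log z\Big),\qquad\Psi=\int_0^tw\,d\log z,\qquad\Phi=tzw.
\]
Then $z^a\leq w\leq Cz^a$, the four functions are increasing diffeomorphisms, and (i) holds. Moreover
\[
t\Phi'/\Phi=1+(1+a+\beta)\,tz'/z\in\left[\tfrac{13}6,5\right].
\]
Together with $\Psi'\leq\frac98w/t$ this gives (ii). Since $zw$ is increasing, the left side of (iii) is at most $\Phi(\max\{s,t\})$. Finally $\Phi\leq Ctz^{p-1}\leq Ct^p\beta^{1-p}$, so
\[
\int_M\Phi(\varrho)=\int_0^\infty\Phi'\mu\,dt\leq C\int_0^\infty t^p\mu\,\beta^{1-p}\,\frac{dt}t\leq C\int_0^\infty\beta\,\frac{dt}t<\infty.\qedhere
\]
\end{proof}

\subsection{Minimizing boundaries}\label{Subsec: GMT}
Let $k$ be a smooth function on a Riemannian $n$-manifold, and let $E$ be a relatively compact set of finite perimeter which locally minimizes $P(E)+\int_Ek$. We take $E$ to be open, with $\Sigma=\partial E\neq\emptyset$ equal to the support of the perimeter measure, and we write $d=\dist(\cdot,\Sigma)$. We use the following standard facts, see \cite{Sim83,Mor03,Mag12}.

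\begin{itemize}
\item[(M1)] Outside a closed singular set $S$ with $\mathcal H^{n-2}(S)=0$, the boundary $\Sigma$ is a smooth hypersurface with $H=-k$. Any point at which a ball contained in $E$ touches $\Sigma$ is regular.
\item[(M2)] For $x\in\Sigma$ and small $r$ we have $C^{-1}r^{n-1}\leq\Hm(\Sigma\cap B_r(x))\leq Cr^{n-1}$ and $\vol(E\cap B_r(x))\geq C^{-1}r^n$.
\item[(M3)] If $r_j\to0$ and $d(x_j)\leq Cr_j$, then the rescalings of $E$ by $r_j^{-1}$ in normal coordinates at $x_j$ subconverge to a perimeter minimizing open set $E_\infty\subset\R^n$ with $\partial E_\infty\neq\emptyset$. The signed distance functions converge locally uniformly. We call $E_\infty$ a \emph{blow-up}. It satisfies (M1) with $k=0$, and (M2) for all $r$.
\item[(M4)] An area minimizing boundary in $\R^n$ is indecomposable \cite[Theorem 1]{BG72}. Hence the regular part of $\partial E_\infty$ is connected.
\end{itemize}

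\begin{lemma}\label{Lem: blow-up}
A blow-up $E_\infty$ is connected and contains arbitrarily large balls. Unless it is a half-space, the second fundamental form vanishes on no non-empty open subset of the regular part of $\partial E_\infty$.
\end{lemma}

\begin{proof}
Each component of $E_\infty$ has a regular boundary point by (M1). By (M4) the regular part borders only one component, so $E_\infty$ is connected. Fix $L>0$. By (M2), the $L$-neighborhood of $\partial E_\infty$ has volume $O(r^{n-1})$ in $B_r$ as $r\to\infty$, while $E_\infty\cap B_r$ has volume at least $cr^n$. So $E_\infty$ contains a ball of radius $L$. The last assertion follows from (M4) and the analyticity of minimal hypersurfaces.
\end{proof}

\begin{lemma}\label{Lem: John}
There are $C_0\geq1$ and $r_0>0$ such that each $x\in E$ with $d(x)\leq r_0$ can be joined in $E$ to a point $x'$ with $d(x')=2d(x)$ by a path of length at most $C_0d(x)$ on which $d\geq d(x)/C_0$.
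\end{lemma}

\begin{proof}
Otherwise there are points $x_j$ with $d(x_j)\leq1/j$ at which the statement fails for $C_0=j$. Blow up at $x_j$ with $r_j=d(x_j)$. By Lemma \ref{Lem: blow-up}, some smooth path in $E_\infty$ joins the origin to a point at distance $3$ from $\partial E_\infty$. For large $j$, an initial part of this path contradicts the choice of $x_j$.
\end{proof}

\section{Proof of Theorem \ref{Thm: main}}\label{Sec: main}

\subsection{Conformal shielding}

\begin{proposition}\label{Prop: shield}
Let $M$, $K$, $V$ be as in Theorem \ref{Thm: exhaustion}, with $M$ non-compact. There are a smooth compact domain $\Omega$ with $K\subset\mathring\Omega$ and smooth functions $\psi$ and $h\geq0$ on $\Omega$ such that $h=0$ near $K$, $H+\partial_\nu\psi+h>0$ on $\partial\Omega$, and
\[
Q:=-2\Delta\psi-\kappa|\nabla\psi|^2+\frac n{n-1}h^2-2\Big|\nabla h-\frac h{n-1}\nabla\psi\Big|>-V\quad\text{in }\Omega.
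\]
\end{proposition}

\begin{proof}
Fix a smooth $\chi:M\to[0,1]$ which vanishes near $K$ and such that $K_1=\supp(1-\chi)$ is compact. Let $K_2$ be a compact neighborhood of $K_1$. Fix $\eta\in(0,1)$ so small that
\begin{equation}\label{Eq: eta}
2z(t)\,(t+|\nabla\chi|)<V\quad\text{on }K_1\text{ for all }t\leq2\eta.
\end{equation}

\noindent{\bf Step 1.} The equation.

Let $0<\ve<\eta/52$, and let $\phi$ be given by Lemma \ref{Lem: cutoff} for $K_2$ and $\ve$. Choose a smooth compact domain $\Omega$ containing $\supp\phi$ in its interior, and then $\delta\in(0,1)$ with $z(\eta)/\delta>\max_{\partial\Omega}|H|$. Let $\zeta:[0,\infty)\to[0,1]$ be smooth, equal to $0$ on $[0,\eta/2]$ and to $1$ on $[\eta,\infty)$. Put
\[
y=\phi^{13}+\delta,\qquad F=\Phi(\eta)+\zeta(|\nabla y|)\,\Phi(|\nabla y|).
\]
Then $F$ is smooth, $F\geq\max\{\Phi(\eta),\Phi(|\nabla y|)\}$, and $F=\Phi(\eta)$ on $K_2$.

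We have $|\nabla y|\leq13\ve\phi^{12}(1+\varrho)$. Where $|\nabla y|>\eta/2$, this forces $\varrho>1$, and therefore $|\nabla y|\leq26\ve\phi^{12}\varrho$. At such points Lemma \ref{Lem: weights} (ii) gives $\Phi(|\nabla y|)\leq26\ve\,\phi^{26}\Phi(\varrho)$. Since $\phi^{26}\leq y^2$,
\begin{equation}\label{Eq: source}
\int_\Omega y^{-2}\big(F-\Phi(\eta)\big)\leq26\ve\int_M\Phi(\varrho).
\end{equation}
Consider the problem
\begin{equation}\label{Eq: PDE}
\Delta\big(\Psi(\tau)\big)=y^{-2}\big(\Phi(\tau)-F\big)\ \text{ in }\Omega,\qquad\partial_\nu\tau=0\ \text{ on }\partial\Omega.
\end{equation}
It is semilinear in the unknown $\Psi(\tau)$. The constant $\tau=\eta$ is a subsolution and large constants are supersolutions, so there is a smooth solution $\tau\geq\eta$.

\medskip
\noindent{\bf Step 2.} If $\ve$ is small, then $\tau\leq2\eta$ on $K_1$.

Integrating \eqref{Eq: PDE} and using \eqref{Eq: source}, we find
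\[
\int_\Omega y^{-2}\big(\Phi(\tau)-\Phi(\eta)\big)\leq26\ve\int_M\Phi(\varrho),
\]
where the integrand on the left is nonnegative. On $K_2$ we have $y\leq2$, and $v=\Psi(\tau)-\Psi(\eta)\geq0$ is subharmonic. By Lemma \ref{Lem: weights} (ii), $v\leq(\Phi(\tau)-\Phi(\eta))/(\eta z(\eta))$. The mean value inequality now gives
\[
\sup_{K_1}v\leq C\int_{K_2}v\leq C'\ve,
\]
with $C'$ independent of $\ve$, $\phi$, $\Omega$ and $\delta$. We fix $\ve$ so that $C'\ve\leq\Psi(2\eta)-\Psi(\eta)$.

\medskip
\noindent{\bf Step 3.} The inequalities.

From now on $\beta$, $z$ and $w$ are evaluated at $\tau$. Set
\[
\psi=\log z,\qquad h=\chi z/y,\qquad s=|\nabla\psi|.
\]
On $\partial\Omega$ we have $\partial_\nu\psi=0$ and $h\geq z(\eta)/\delta$, which gives the boundary inequality. By Lemma \ref{Lem: weights} (i), $\nabla(\Psi(\tau))=w\nabla\psi$ and $\nabla w=(a+\beta)w\nabla\psi$. So \eqref{Eq: PDE} reads
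\[
\Delta\psi+(a+\beta)s^2=\frac{\Phi(\tau)-F}{wy^2}.
\]
Also $\nabla h-\frac h{n-1}\nabla\psi=\kappa h\nabla\psi+z\nabla(\chi/y)$. The value $a=\frac{n-2}n$ is the one for which
\[
(2a-\kappa)s^2-2\kappa hs+\frac n{n-1}h^2=\frac n{n-1}(h-as)^2 .
\]
Since $\frac n{n-1}(h-as)^2+2\beta s^2\geq\beta\big((h-as)^2+a^2s^2\big)\geq\frac12\beta h^2$, we obtain
\[
Q\geq\frac12\beta h^2-2z|\nabla(\chi/y)|-2\,\frac{\Phi(\tau)-F}{wy^2}.
\]
On $K_1$ the function $y$ is the constant $1+\delta$. Hence $Q\geq-2z|\nabla\chi|-2\tau z>-V$ there, by Step 2 and \eqref{Eq: eta}. Outside $K_1$ we have $\chi=1$ and $\frac12\beta h^2=4\tau z/y^2=4\Phi(\tau)/(wy^2)$. There Lemma \ref{Lem: weights} (iii) gives
\[
Q\geq\frac2{wy^2}\big(\Phi(\tau)+F-zw|\nabla y|\big)\geq0.\qedhere
\]
\end{proof}

The next three subsections prove the following statement, which we will apply in the metric $e^{2\psi/(n-1)}g$.

\begin{proposition}\label{Prop: domain}
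Let $(\Omega,g)$ be compact with non-empty boundary, and let $K\subset\mathring\Omega$ be compact and connected. Let $W$ and $h\geq0$ be smooth functions with $h=0$ near $K$ and
\[
W+\frac n{n-1}h^2-2|\nabla h|>0\ \text{ in }\Omega,\qquad H+h>0\ \text{ on }\partial\Omega.
\]
Then there is a smooth compact domain $D\subset\Omega$ with $K\subset\mathring D$ such that
\[
\mathcal Q_D(u):=\int_D\big(\gamma|\nabla u|^2+Wu^2\big)+2\int_{\partial D}Hu^2>0\quad\text{for all }u\in H^1(D)\setminus\{0\}.
\]
\end{proposition}

We regard $\Omega$ as a domain in a closed Riemannian manifold, in which perimeters and distances are computed.

\subsection{The $\mu$-bubble and its trace inequality}
Choose a smooth compact neighborhood $K'\subset\mathring\Omega$ of $K$ disjoint from $\supp h$, and a vector field $\xi'$ with $|\xi'|\leq1$ extending the outward normal of $K'$. Let $k\leq h$ be a smooth function with $k=h$ on $\supp h$ and near $\partial\Omega$, and with $k+\diver\xi'<0$ on $K'$. Let $E$ minimize
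\[
\mathcal A(E)=P(E)+\int_Ek
\]
among the subsets of $\Omega$.

In a thin collar $U$ of $\partial\Omega$, the field $\xi=-\nabla\dist(\cdot,\partial\Omega)$ satisfies $k+\diver\xi>0$. The divergence theorem gives
\[
\mathcal A(E\setminus U)\leq\mathcal A(E)-\int_{E\cap U}(k+\diver\xi),\qquad
\mathcal A(E\cup K')\leq\mathcal A(E)+\int_{K'\setminus E}(k+\diver\xi').
\]
Thus $K\subset E\Subset\mathring\Omega$, and we are in the setting of Subsection \ref{Subsec: GMT}. On $\Sigma\setminus S$ we have $H=-k\geq-h$. Functions in $H^1(E)$ have traces on $\Sigma\setminus S$.

\begin{lemma}\label{Lem: trace bubble}
There is $c>0$ such that for all $u\in H^1(E)$,
\[
2\int_\Sigma hu^2+c\int_Eu^2\leq\int_E\big(\gamma|\nabla u|^2+Wu^2\big).
\]
\end{lemma}

\begin{proof}
First let $u$ be smooth on $\Omega$, and put $v=hu^2$. Note that $k=h$ on $\{v>0\}$. Comparing $E$ with $E\setminus\{v>t\}$ gives, for almost every $t>0$,
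\[
\Hm(\Sigma\cap\{v>t\})+\int_{E\cap\{v>t\}}h\leq\Hm(E\cap\{v=t\}).
\]
We integrate in $t$ and use the coarea formula:
\[
2\int_\Sigma hu^2\leq\int_E\Big(2(|\nabla h|-h^2)u^2+4h|u||\nabla u|\Big)\leq\int_E\Big(\gamma|\nabla u|^2+\big(2|\nabla h|-(2-\kappa)h^2\big)u^2\Big).
\]
Since $2-\kappa=\frac n{n-1}$, the lemma holds for smooth $u$.

Restrictions of smooth functions are dense in $H^1(E)$. Indeed, we may truncate $u$, cut it off near $S$, which has zero capacity because $\mathcal H^{n-2}(S)=0$, and then extend it across the smooth part of $\Sigma$. The trace is continuous on compact subsets of $\Sigma\setminus S$, so the general case follows from Fatou's lemma.
\end{proof}

\subsection{Smoothing}
By (M1), shortest segments from points of $E$ to $\Sigma$ end at regular points. As for smooth boundaries, the interior points of these segments therefore form an open subset of full measure in $E$, on which $d$ is smooth. Let $x$ be such a point with $d(x)$ small, let $x'\in\Sigma$ be its foot point, and let $A$ be the restriction of $-\nabla^2d$ to $(\nabla d)^\perp$. The Riccati equation along the segment and comparison with $\dist(x',\cdot)$ give
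\begin{equation}\label{Eq: Riccati}
\tr A(x)\geq-h(x')-Cd+\int_0^d|A|^2,\qquad A\geq-\frac1d-Cd.
\end{equation}
The second bound holds in the support sense at every point of $E$ near $\Sigma$, so $d$ is locally semiconcave there. Now
\[
\nabla^2(d^{-n})=nd^{-n-1}\Big(A+\frac{n+1}d\,\nabla d\otimes\nabla d\Big).
\]
Its trace on a hyperplane $\Pi$ is at least the sum of its $n-1$ smallest eigenvalues. These are either the $n-1$ tangential eigenvalues, or the normal one and $n-2$ tangential ones. Hence, for small $d$,
\begin{equation}\label{Eq: Hessian}
\tr_\Pi\nabla^2(d^{-n})\geq nd^{-n-1}\min\{\tr A,\,1/d\}.
\end{equation}
In a blow-up, \eqref{Eq: Riccati} and \eqref{Eq: Hessian} hold for all $d$, with $h=C=0$.

Fix a smooth radial function $\omega\geq0$ on $\R^n$ with integral one which is positive exactly on $B_{1/8}$. For small $\delta>0$ define a smooth function on $\{x\in E:d(x)>\delta/4\}$ by
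\[
f_\delta(x)=\int_{T_x\Omega}\Big(\frac\delta{d(\exp_x\delta v)}\Big)^n\omega(v)\,dv.
\]
We have $f_\delta>4$ where $d\leq\delta/2$, and $f_\delta<1$ where $d\geq2\delta$. Choose a regular value $c_\delta\in(1,2)$ and put $D_\delta=\{f_\delta\leq c_\delta\}$. This is a finite union of smooth compact domains, and
\[
E\cap\{d\geq2\delta\}\subset D_\delta\subset E,\qquad\partial D_\delta\subset\{\delta/2<d<2\delta\}.
\]
In the rest of the proof of Proposition \ref{Prop: domain}, $H$ is the mean curvature of $\partial D_\delta$.

\begin{lemma}\label{Lem: dichotomy}
Let $\delta_j\to0$ and $x_j\in\partial D_{\delta_j}$, and suppose that the rescalings of $E$ by $\delta_j^{-1}$ at $x_j$ converge to $E_\infty$.
\begin{itemize}
\item[(i)] If $E_\infty$ is not a half-space, then $H(x_j)\to+\infty$.
\item[(ii)] If $E_\infty$ is a half-space, then the rescalings of $D_{\delta_j}$ converge smoothly on compact sets to a parallel half-space, and $\liminf_j(H+h)(x_j)\geq0$.
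\end{itemize}
\end{lemma}

\begin{proof}
We work in the rescaled normal coordinates. On bounded sets the metric is Euclidean up to $O(\delta_j^2)$ in every $C^l$-norm. Let $d_j=d/\delta_j$, let $d_\infty$ be the limit of $d_j$, and write $f_j$ for $f_{\delta_j}$. The integral kernel defining $f_j$ equals $\omega(x-y)$ up to $O(\delta_j^2)$ in every $C^l$-norm. So, in every $C^l$-norm on compact subsets of $E_\infty\cap\{d_\infty>1/4\}$,
\begin{equation}\label{Eq: convolution}
f_j=\omega*d_j^{-n}+O(\delta_j^2),\qquad f_j\to f_\infty:=\omega*d_\infty^{-n}.
\end{equation}
If $\Pi_j$ is the tangent plane of the level set at the origin, then
\begin{equation}\label{Eq: level set}
\delta_jH(x_j)\,|Df_j(0)|=\tr_{\Pi_j}D^2f_j(0).
\end{equation}
On $B_{1/4}$ the functions $d_j^{-n}$ and $d_\infty^{-n}$ are uniformly Lipschitz and uniformly semiconvex. Their Euclidean Hessians are therefore measures with uniformly bounded mass on $B_{1/5}$ and with nonnegative singular part.

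(i) By \eqref{Eq: Riccati}, $\tr A\geq0$ almost everywhere in $E_\infty$, with strict inequality if the second fundamental form at the foot point is non-zero. Near an interior point of a shortest segment, the foot point map is a submersion. So Lemma \ref{Lem: blow-up} shows that $\tr A>0$ on a non-empty open subset of $B_{1/8}$. Integrating \eqref{Eq: Hessian} against $\omega$, we find $c>0$ with $\tr_\Pi D^2f_\infty(0)\geq c$ for all $\Pi$. Since $|Df_j(0)|$ is bounded, \eqref{Eq: level set} gives $H(x_j)\geq c'/\delta_j$ for large $j$.

(ii) Here $f_\infty$ depends only on $d_\infty$ and has no critical point, so the smooth convergence follows from \eqref{Eq: convolution}. By \eqref{Eq: Riccati}, the rescaled $A$ satisfies $\tr A\geq-\delta_jh(x_j)-C\delta_j^2$ almost everywhere on $B_{1/4}$. Replacing the Riemannian trace and Hessian in \eqref{Eq: Hessian} by the Euclidean ones causes an error of at most $C\delta_j^2(1+|D^2d_j^{-n}|)$, whose integral over $B_{1/5}$ is $O(\delta_j^2)$. Thus
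\[
\tr_{\Pi_j}D^2f_j(0)\geq-\delta_jh(x_j)\int\omega\,nd_j^{-n-1}-C\delta_j^2.
\]
As $Dd_\infty$ is a constant unit vector, the integral converges to $|Df_\infty(0)|>0$. Now use \eqref{Eq: level set}.
\end{proof}

Let $T_\delta=\{x\in\partial D_\delta:H(x)\leq1\}$. The following hold as $\delta\to0$.
\begin{itemize}
\item[(S1)] $H\geq-h-o(1)$ uniformly on $\partial D_\delta$.
\item[(S2)] Uniformly in $x\in T_\delta$, the rescaling of $D_\delta$ by $\delta^{-1}$ at $x$ becomes $C^1$-close to a half-space on each fixed ball.
\item[(S3)] Near each compact subset of $\Sigma\setminus S$, the boundary $\partial D_\delta$ is a normal graph over $\Sigma$ whose height tends to zero in $C^1$.
\end{itemize}
The first two follow from Lemma \ref{Lem: dichotomy} and (M3). For (S3), note that $d$ is smooth up to $\Sigma$ near such a set. Hence $\nabla f_\delta/|\nabla f_\delta|+\nabla d\to0$ uniformly on the nearby part of $E\cap\{\delta/2\leq d\leq2\delta\}$.

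\subsection{A uniform trace estimate}

\begin{lemma}\label{Lem: trace}
There is a constant $C$ such that for all small $\delta$, all Borel sets $T\subset T_\delta$ and all $u\in C^1(D_\delta)$,
\begin{align}
\Hm(T)&\leq C\,\Hm\big(\Sigma\cap B_{3\delta}(T)\big),\label{Eq: area}\\
\int_Tu^2&\leq C\,\Hm(T)^{\frac1{2n-2}}\,\|u\|_{H^1(D_\delta)}^2.\label{Eq: trace}
\end{align}
\end{lemma}

\begin{proof}
By (S2), $\Hm(\partial D_\delta\cap B_r(x))\leq Cr^{n-1}$ for $x\in T_\delta$ and $r\leq6\delta$. Take a maximal $6\delta$-separated set of points $x_i\in T$. The balls $B_{3\delta}(x_i)$ are disjoint, and by (M2) each contains a part of $\Sigma$ of measure at least $c\delta^{n-1}$. This proves \eqref{Eq: area}. Using (M2) once more, we get
\begin{equation}\label{Eq: upper regular}
\Hm(T_\delta\cap B_r(y))\leq Cr^{n-1}\quad\text{for all }y\text{ and }r.
\end{equation}

We claim that there are $\theta\in(0,1)$ and $\ell>0$, independent of $\delta$, such that each $x\in T_\delta$ is the initial point of a unit speed path $\sigma:[0,\ell]\to D_\delta$ with
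\begin{equation}\label{Eq: John}
\dist(\sigma(t),\partial D_\delta)\geq2\theta t.
\end{equation}
First follow the inner normal geodesic for length $8C_0\delta$. By (S2), $\dist(\sigma(t),\partial D_\delta)\geq t/2$ on this segment when $\delta$ is small. So it ends at a point where $d=d_0\geq4C_0\delta$. Continue by applying Lemma \ref{Lem: John} repeatedly until $d>r_0$. On the piece which starts at $d=2^id_0$ we have $t\leq4C_02^id_0$ and $d\geq2^id_0/C_0\geq4\delta$, so that $\dist(\sigma(t),\partial D_\delta)\geq d/2$. This proves the claim with $\theta=1/(16C_0^2)$ and any $\ell\leq r_0/2$. We take $\ell$ less than half the injectivity radius.

Let $t_i=(1-\theta/4)^i\ell$ and $B_i=B_{\theta t_i}(\sigma(t_i))$. Consecutive balls share a ball of comparable radius. By \eqref{Eq: John}, $B_i\subset D_\delta$ and $\theta t_i\leq\dist(x,y)\leq2t_i$ for $y\in B_i$, so the balls have bounded overlap. The means of $u$ over $B_i$ tend to $u(x)$. Summing the Poincar\'e inequalities for these balls gives
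\[
|u(x)|\leq C\int_{D_\delta}\frac{G(y)}{\dist(x,y)^{n-1}}\,dy,\qquad G=|u|+|\nabla u|.
\]
Since $\int\dist(x,y)^{\frac12-n}dy\leq C$, the Cauchy--Schwarz inequality yields
\[
u(x)^2\leq C\int_{D_\delta}G(y)^2\dist(x,y)^{\frac32-n}\,dy.
\]
By \eqref{Eq: upper regular}, for every $y$ and $r>0$,
\[
\int_T\dist(x,y)^{\frac32-n}\,d\Hm(x)\leq Cr^{\frac12}+r^{\frac32-n}\Hm(T).
\]
Taking $r^{n-1}=\Hm(T)$ and using Fubini's theorem, we obtain \eqref{Eq: trace}.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop: domain}]
We show that $\mathcal Q_{D_\delta}$ is positive definite for small $\delta$. The component of $D_\delta$ containing $K$ is then the required domain.

Suppose not. Taking first eigenfunctions, we find $\delta_j\to0$ and smooth functions $u_j$ on $D_j=D_{\delta_j}$ with
\[
\|u_j\|_{H^1(D_j)}=1,\qquad\mathcal Q_{D_j}(u_j)\leq0.
\]
After passing to a subsequence, $u_j$ converges weakly in $H^1_{\mathrm{loc}}(E)$ to some $u\in H^1(E)$.

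By Lemma \ref{Lem: trace}, the integrals of $u_j^2$ over $T_{\delta_j}$ are bounded. We have $H\geq-C$ on $T_{\delta_j}$ and $H>1$ on the rest of $\partial D_j$, so $\mathcal Q_{D_j}(u_j)\leq0$ implies $\int_{\partial D_j}u_j^2\leq C$. The extensions of $u_j^2$ by zero are thus bounded in $BV(\Omega)$, and hence precompact in $L^1(\Omega)$. It follows that
\begin{equation}\label{Eq: interior limit}
\int_{D_j}u_j^2\to\int_Eu^2,\qquad\int_{D_j}Wu_j^2\to\int_EWu^2.
\end{equation}

Next, let $\chi_r:\Omega\to[0,1]$ be continuous, supported in $B_r(S)$ and equal to $1$ near $S$. By (S1) and Lemma \ref{Lem: trace},
\[
\liminf_j\int_{\partial D_j}\chi_rHu_j^2\geq-C\,\Hm(\Sigma\cap B_{2r}(S))^{\frac1{2n-2}},
\]
and the right side tends to $0$ as $r\to0$. Near the support of $1-\chi_r$, property (S3) identifies $D_j$ with $\overline E$ by diffeomorphisms which tend to the identity in $C^1$. By (S1) and compactness of the trace operator,
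\[
\liminf_j\int_{\partial D_j}(1-\chi_r)Hu_j^2\geq-\int_\Sigma(1-\chi_r)hu^2.
\]
Letting $r\to0$ and using $\mathcal Q_{D_j}(u_j)\leq0$, we arrive at
\[
\gamma\int_E|\nabla u|^2\leq\gamma\limsup_j\int_{D_j}|\nabla u_j|^2\leq2\int_\Sigma hu^2-\int_EWu^2.
\]
Lemma \ref{Lem: trace bubble} forces $u=0$. The last display and \eqref{Eq: interior limit} then give $\|u_j\|_{H^1(D_j)}\to0$, a contradiction.
\end{proof}

\subsection{Completion of the proof of Theorem \ref{Thm: main}}

\begin{proof}[Proof of Theorem \ref{Thm: exhaustion}]
If $M$ is closed, take $D=M$ and $\tilde g=g$. Otherwise enlarge $K$ to be connected, apply Proposition \ref{Prop: shield}, and put
\[
\hat g=e^{\frac{2\psi}{n-1}}g,\qquad\hat h=e^{-\frac\psi{n-1}}h,\qquad W=R_{\hat g}-e^{-\frac{2\psi}{n-1}}(R_g-V).
\]
By \eqref{Eq: conformal}, $H_{\hat g}+\hat h>0$ on $\partial\Omega$, and
\[
W+\frac n{n-1}\hat h^2-2|d\hat h|_{\hat g}=e^{-\frac{2\psi}{n-1}}(V+Q)>0.
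\]
Let $D$ be given by Proposition \ref{Prop: domain} for $(\Omega,\hat g,W,\hat h)$. The first eigenvalue of $\mathcal Q_D$ stays positive if $H_{\hat g}$ is replaced by $H_{\hat g}-\ve$ with $\ve>0$ small. The corresponding eigenfunction $u>0$ satisfies
\[
-\gamma\Delta_{\hat g}u+Wu>0\ \text{ in }D,\qquad\tfrac\gamma2\partial_\nu u+H_{\hat g}u=\ve u\ \text{ on }\partial D.
\]
By \eqref{Eq: conformal}, $\tilde g=u^{4/(n-2)}\hat g$ has the required properties.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: domination}]
We may assume that $M$ is non-compact. Let $f$ be constant outside $K$. For a domain $D$ given by Theorem \ref{Thm: exhaustion}, let $Z$ be its double.

(i) Take $V=R_g$. Then $D$ has a metric of positive scalar curvature with strictly mean convex boundary, so $Z$ has a metric of positive scalar curvature by \cite[Theorem 5.7]{GL80}. The map which equals $f$ on one half of $Z$ and is constant on the other has degree $\deg f$.

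(ii) Take $V$ with $\|V\|_{L^{n/2}}<\ve$. Then
\[
\|(R_{\tilde g})_-\|_{L^{n/2}(D,\tilde g)}\leq\|(R_g)_-\|_{L^{n/2}(M,g)}+\ve.
\]
Since $H_{\tilde g}>0$, Miao's smoothing \cite[Proposition 3.1]{Mia02} approximates the doubled metric uniformly by $C^2$ metrics on $Z$ which agree with it outside shrinking neighborhoods of $\partial D$ and whose scalar curvatures are uniformly bounded below. Therefore
\[
2\big(\|(R_g)_-\|_{L^{n/2}}+\ve\big)^{n/2}\geq a_n\|Z\|.
\]
Using $f$ on both halves gives a map $Z\to N\vee N$ which sends $[Z]$ to $\deg f$ times the image of $[N\#\overline N]$ under the pinch map. The pinch map is an isomorphism on fundamental groups, so it preserves the $\ell^1$-seminorm, and $\|N\#\overline N\|=2\|N\|$; see \cite{Gro82} for both facts. Hence $\|Z\|\geq2|\deg f|\,\|N\|$, and we let $\ve\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm: main}]
Let $M=Y$ if $Y$ is orientable, and let $M$ be the orientation cover otherwise. Write $N\setminus B$ for the part of $Y$ coming from $N$. A component of its preimage in $M$ is an orientable finite cover $N'$ of $N$ with one or two balls removed. Take a map $N'\to N'$ homotopic to the identity which sends these balls to one point, and extend its restriction to this component by a constant. We get a map $M\to N'$ of degree $\pm1$ which is constant outside a compact set.

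If \eqref{Eq: main} failed, then the lift of $g$ to $M$ would be almost complete. Theorem \ref{Thm: domination} (i) would then contradict Theorem \ref{Thm: closed}.
\end{proof}

\section{Proof of Theorem \ref{Thm: sharp} and Corollary \ref{Cor: volume}}\label{Sec: sharp}

In this section $\zeta:[0,\infty)\to[0,1]$ is continuous, equal to $1$ on $[0,\frac12]$ and to $0$ on $[1,\infty)$. The example below has the singularity of the Schwarzschild metric of negative mass, a zero area singularity in the sense of Bray--Jauregui \cite{BJ13}. It has the same asymptotics as the example in \cite{BZ26}.

\begin{proof}[Proof of Theorem \ref{Thm: sharp}]
Let $Y$ be the interior of the compact manifold $Y_0$. On the double of $Y_0$, every smooth function that is negative somewhere is a scalar curvature \cite{KW75}. So $Y_0$ has a metric $g_0$ with $R_{g_0}>0$. Solve $-\Delta_{g_0}u=1$ with $u=0$ on $\partial Y_0$. By the Hopf lemma, $u$ is comparable to the distance from $\partial Y_0$. The metric $g=u^{4/(n-2)}g_0$ on $Y$ has positive scalar curvature by \eqref{Eq: conformal}. The function $\rho=u^{n/(n-2)}$ satisfies
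\begin{equation}\label{Eq: example}
|d\rho|_g=\tfrac n{n-2}|du|_{g_0}\leq C,\qquad\vol_g\{\rho<r\}=\int_{\{u<r^{(n-2)/n}\}}u^{\frac{2n}{n-2}}\,dV_{g_0}\leq Cr^p.
\end{equation}

We may assume that $m(t)\to0$, since otherwise we can replace $m$ by $ct^{-p}$. Put $r(t)=(m(t)/C)^{1/p}$ and
\[
\Lambda(s)=1+\int_1^\infty\zeta\big(s/r(t)\big)\,dt,\qquad\lambda=\Lambda\circ\rho.
\]
If $\rho\geq r(t)$, then $\lambda\leq t$. Hence $\vol_g\{\lambda>t\}\leq m(t)$. Since $\int_1^\infty r(t)\,dt=\infty$, we have $\int_0^\ve\Lambda=\infty$ for every $\ve>0$. Along a divergent curve $\rho$ tends to $0$, so by \eqref{Eq: example} its length in $\lambda^2g$ is infinite.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor: volume}]
(i) By Theorem \ref{Thm: main}, $g$ is incomplete. So $\mathfrak d=\dist(\cdot,\overline Y\setminus Y)$ is a positive $1$-Lipschitz function on $Y$. If the bound fails, there is a sequence $r_j\searrow0$ with $\vol\{\mathfrak d<r_j\}\leq(2^{-j}r_j)^p$. The locally finite sum
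\[
\lambda=1+\sum_{j\geq1}r_j^{-1}\zeta(\mathfrak d/r_j)
\]
is continuous. Along a divergent curve of finite $g$-length we have $\mathfrak d\to0$, so each term with large $j$ contributes at least $\frac12$ to its length in $\lambda^2g$. Thus $\lambda^2g$ is complete. Let $t_j=1+\sum_{i<j}r_i^{-1}$. For $t\geq t_j$ we have $\{\lambda>t\}\subset\{\mathfrak d<r_j\}$. The integral in \eqref{Eq: main} is therefore at most $\sum_j(t_{j+1}-t_j)2^{-j}r_j=1$, a contradiction.

In the example above $\rho\leq C\mathfrak d$, so \eqref{Eq: example} shows that the exponent is optimal.

(ii) If $\lambda^2g$ has finite volume, then $\vol_g\{\lambda>t\}\leq Ct^{-n}$. Since $n>p$, the integral in \eqref{Eq: main} is finite, and so $\lambda^2g$ is not complete.
\end{proof}

\section{Proof of Theorem \ref{Thm: rigidity}}\label{Sec: rigidity}

Let $(M,g)$ and $f:M\to N$ be as in Theorem \ref{Thm: rigidity}. We may assume that $f$ is smooth.

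\subsection{Ricci-flatness}
The following is Kazdan's argument \cite{Kaz82}. We give it to show that it does not need completeness.

\begin{lemma}\label{Lem: Ricci}
The metric $g$ is Ricci-flat.
\end{lemma}

\begin{proof}
Suppose that $\Ric\neq0$ at an interior point of a smooth compact domain $U$. If $R_g\not\equiv0$ on $U$, put $g'=g$. Otherwise put $g'=g-t\chi\Ric$, where $t>0$ is small and $\chi\geq0$ is supported in $\mathring U$ and positive at that point. In the second case the first Neumann eigenvalue of $-\gamma\Delta+R$ on $U$ vanishes at $t=0$ and has derivative $\vol(U)^{-1}\int\chi|\Ric|^2>0$. So in both cases this eigenvalue is positive for $g'$. We now work with $g'$. Let $W=\chi_1R_{g'}$, where $\chi_1\in C_c^\infty(M,[0,1])$ equals $1$ on $U$. Then $W\leq R_{g'}$, and $W\geq0$ outside $U$.

Let $F\geq0$ be a non-zero function in $C_c^\infty(M)$, and let $U_1$ be a smooth compact domain containing $U$, $\supp W$ and $\supp F$. On an exhaustion by smooth compact domains, solve $(-\gamma\Delta+W)u_j=F$ with Neumann boundary condition. The quadratic form controls the $H^1$-norm on each fixed compact domain, uniformly for large $j$. Hence the $u_j$ are positive and subconverge to a positive solution $u_F$ on $M$. Outside $U_1$ the functions $u_j$ are harmonic, so the maximum principle and the Hopf lemma give $\min_{U_1}u_j\leq u_j\leq\max_{U_1}u_j$. Thus $u_F$ lies between two positive constants.

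Let $F_i$ be a partition of unity by such functions, and put $u=\sum c_iu_{F_i}$, with $c_i>0$ so small that the sum converges uniformly and in $C^\infty_{\mathrm{loc}}$. Then $(-\gamma\Delta+R_{g'})u\geq\sum c_iF_i>0$. The metric $u^{4/(n-2)}g'$ has positive scalar curvature and is bi-Lipschitz to $g$, hence almost complete. This contradicts Theorems \ref{Thm: domination} (i) and \ref{Thm: closed}.
\end{proof}

\subsection{A Liouville lemma and $q$-harmonic functions}
The group $\Gamma=f_*\pi_1(M)$ has finite index in $\pi_1(N)$. Otherwise $f$ would lift to a non-compact cover of $N$, on which the volume form is exact. Since $df$ has compact support, this would give $\deg f=0$. So $\Gamma$ is the fundamental group of a closed aspherical $n$-manifold. In particular it is finitely generated, torsion-free, and not virtually cyclic.

Let $\tilde N$ be the universal cover of $N$, and let $\hat M$ be a component of the fibre product $M\times_N\tilde N$. It covers $M$ with deck group $\Gamma$. The projection $\hat f:\hat M\to\tilde N$ is Lipschitz for any metric lifted from $N$.

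\begin{lemma}\label{Lem: Liouville}
Let $v\geq0$ be a continuous function in $L^2\cap L^{2p/(p-2)}$ on $\hat M$ or on a finite cover of $M$. Suppose that on $\{v>0\}$ it is smooth and satisfies $\diver(L\nabla v)\geq0$, where $L$ is a smooth symmetric endomorphism field with $C^{-1}\leq L\leq C$. Then $v$ is constant.
\end{lemma}

\begin{proof}
For any compact set and any $\ve>0$ there is a compactly supported function $\phi$, equal to $1$ on that set, with $|\nabla\phi|\leq\ve+\varrho'$ and $\|\varrho'\|_{L^p}\leq\ve$. On a finite cover this is Lemma \ref{Lem: cutoff}. On $\hat M$, first take a cut-off function $\phi_0$ on $\tilde N$ with small gradient. The support of $\phi_0\circ\hat f$ projects to $M$ properly and with bounded multiplicity. So we may multiply $\phi_0\circ\hat f$ by the lift of a cut-off function from Lemma \ref{Lem: cutoff}, with the parameter there chosen small in terms of this multiplicity.

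Testing the inequality with $\phi^2(v-t)_+$ for $t>0$ gives
\[
\int_{\{v>t\}}\phi^2|\nabla v|^2\leq C\int v^2|\nabla\phi|^2\leq C\ve^2\big(\|v\|_{L^2}^2+\|v\|_{L^{2p/(p-2)}}^2\big).
\]
Hence $\nabla v=0$ on $\{v>0\}$, and $v$ is constant.
\end{proof}

Fix $q\in(1,2)$ so close to $1$ that
\begin{equation}\label{Eq: q}
\theta:=(q-1)\kappa\quad\text{satisfies}\quad\frac q\theta\geq\frac{2p}{p-2},
\end{equation}
and put $b=\frac{n-1}{n-q}>1$. Weak solutions of $\diver(|\nabla u|^{q-2}\nabla u)=0$ are called $q$-harmonic. They are $C^{1,\alpha}$ \cite{Tol84}, and smooth where $\nabla u\neq0$.

\begin{lemma}\label{Lem: Bochner}
Let $u$ be $q$-harmonic for a Ricci-flat metric. Where $s=|\nabla u|>0$, put $e=\nabla u/s$ and $L=\mathrm{Id}+(q-2)e\otimes e$. Then
\begin{itemize}
\item[(i)] $\diver(L\nabla s^\theta)\geq0$;
\item[(ii)] if $u>0$, then $\diver\big(u^\sigma L\nabla(su^{-b})^\theta\big)\geq0$, where $\sigma=b(2\theta+2-q)$.
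\end{itemize}
\end{lemma}

\begin{proof}
Write $\langle\cdot,\cdot\rangle_L=\langle L\cdot,\cdot\rangle$. Differentiating the equation and pairing with $\nabla u$ gives
\[
\diver(s^{q-1}L\nabla s)=s^{q-2}\big(|\nabla^2u|^2+(q-2)|\nabla s|^2\big).
\]
Split $\nabla s=s_ee+\nabla^\top s$. We have $\nabla^2u(e,\cdot)=ds$, and by the equation the trace of $\nabla^2u$ on $e^\perp$ is $-(q-1)s_e$. So the bracket is at least
\[
(q-1)\Big(1+\frac{q-1}{n-1}\Big)s_e^2+q|\nabla^\top s|^2\geq\Big(1+\frac{q-1}{n-1}\Big)|\nabla s|_L^2=(q-\theta)|\nabla s|_L^2 .
\]
This is equivalent to (i), and also to $\diver(L\nabla\log s)\geq-\theta|\nabla\log s|_L^2$.

For (ii), the equation gives
\[
\diver(L\nabla\log u)=(2-q)\langle\nabla\log s,\nabla\log u\rangle_L-|\nabla\log u|_L^2.
\]
Let $\xi=\log s-b\log u$. Since $b(\theta+2-q)=1$, the terms in $|\nabla\log u|^2_L$ cancel, and
\[
\diver(L\nabla\xi)\geq-\theta|\nabla\xi|_L^2-\sigma\langle\nabla\xi,\nabla\log u\rangle_L.
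\]
This is equivalent to (ii).
\end{proof}

The gradient bound in the next proof is modeled on Colding's estimate for the Green function \cite{Col12}.

\begin{lemma}\label{Lem: nilpotent}
The group $\Gamma$ is virtually nilpotent.
\end{lemma}

\begin{proof}
Fix small concentric balls $B\Subset B'$ in $\hat M$, and an exhaustion of $\hat M$ by smooth compact domains $\Omega_j\supset B'$. Let $u_j$ minimize $\int|\nabla u_j|^q$ among functions equal to $1$ on $B$ and to $0$ outside $\Omega_j$. The energies decrease, and the $u_j$ increase to a function $0<u\leq1$ which is $q$-harmonic outside $\overline B$ and has $s=|\nabla u|\in L^q$.

Choose $C_1>\max_{\partial B'}su^{-b}$. For $\ve>0$ let
\[
v=\Big(\big(s(u+\ve)^{-b}\big)^\theta-C_1^\theta\Big)_+\ \text{ outside }B',\qquad v=0\ \text{ on }B'.
\]
The set $\{v>0\}$ lies in $\{s>C_1\ve^b\}$, so it has finite volume. Also $v\in L^{q/\theta}$. By \eqref{Eq: q} and Lemma \ref{Lem: Bochner} (ii) for $u+\ve$, Lemma \ref{Lem: Liouville} applies and gives $v=0$. Letting $\ve\to0$, we get $|\nabla u|\leq C_1u^b$ outside $B'$. Hence
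\begin{equation}\label{Eq: lower bound}
u\geq c\,\big(1+\dist(\cdot,B)\big)^{-\frac1{b-1}}.
\end{equation}

For $\alpha\in\Gamma$, let $\bar u_j(\alpha)$ be the mean of $u_j$ over $\alpha B$. This function has finite support. Fix a finite generating set, and a smooth compact domain containing $B$ and its translates by the generators. The Poincar\'e inequality on the translates of this domain shows that the gradient of $\bar u_j$ on the Cayley graph is bounded in $\ell^q$, uniformly in $j$.

Since $\Gamma$ is not virtually cyclic, it has at least quadratic growth \cite{WD84}. So its finite subsets satisfy $|A|^{1/2}\leq C|\partial A|$ \cite{CS93}, which implies the Sobolev inequality $\|\bar u_j\|_{\ell^{2q/(2-q)}}\leq C\|\nabla\bar u_j\|_{\ell^q}$. Letting $j\to\infty$ and using \eqref{Eq: lower bound}, we find that $\sum_{\alpha\in\Gamma}(1+|\alpha|)^{-l}<\infty$ for some $l$, where $|\alpha|$ is the word length. Thus $\Gamma$ has polynomial growth, and it is virtually nilpotent by Gromov's theorem \cite{Gro81}.
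\end{proof}

\subsection{Completion of the proof of Theorem \ref{Thm: rigidity}}
Let $\Gamma'$ be a nilpotent normal subgroup of finite index in $\Gamma$, and let $M'=\hat M/\Gamma'$. By Malcev's theorem, $\tilde N/\Gamma'$ is homotopy equivalent to a closed nilmanifold $Z=\Gamma'\backslash G$, necessarily of dimension $n$. So there is a smooth map $f':M'\to Z$ which is surjective on fundamental groups and locally constant outside a compact set $K'$. Let $\alpha_1,\dots,\alpha_k$ be a basis of the closed left-invariant $1$-forms on $Z$. A non-zero invariant form has no zeros, so it is not exact. The forms $f'^*\alpha_i$ are therefore linearly independent in $H^1(M';\R)$.

\medskip
\noindent{\bf Step 1.} Parallel forms.

Let $\bar\alpha_i=f'^*\alpha_i+du_i$ minimize the $L^q$-norm over $u_i\in W^{1,q}_{\mathrm{loc}}(M')$. Locally it is the differential of a $q$-harmonic function. By \eqref{Eq: q}, Lemma \ref{Lem: Bochner} (i) and Lemma \ref{Lem: Liouville}, the function $(|\bar\alpha_i|^\theta-t)_+$ is constant for each $t>0$. So $|\bar\alpha_i|$ is a positive constant. It follows that $M'$ has finite volume and that $\bar\alpha_i$ is harmonic of constant length. By Bochner's formula it is parallel. Since the volume is finite, Lemma \ref{Lem: cutoff} gives cut-off functions $\phi_j\to1$ on $M'$ with $\nabla\phi_j\to0$ in $L^p$ and in $L^1$.

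Each $u_i$ is bounded. To see this, let $\zeta$ be a bounded smooth function on $\R$ which is constant on a compact interval containing $u_i(K')$ and has $\zeta'>0$ elsewhere. Since $du_i=\bar\alpha_i$ outside $K'$, integration by parts gives
\[
\int\phi_j\,\zeta'(u_i)|\bar\alpha_i|^2=-\int\zeta(u_i)\langle d\phi_j,\bar\alpha_i\rangle\to0.
\]
So $\zeta'(u_i)\equiv0$.

\medskip
\noindent{\bf Step 2.} The group $G$ is abelian.

Suppose not, and let $\mathfrak g$ be its Lie algebra. Choose an invariant $1$-form $\xi$ which vanishes on $[\mathfrak g,[\mathfrak g,\mathfrak g]]$ but not on $[\mathfrak g,\mathfrak g]$. Then $d\xi=\sum_{i<l}c_{il}\,\alpha_i\wedge\alpha_l\neq0$. The form
\[
\Theta=\sum_{i<l}c_{il}\,\bar\alpha_i\wedge\bar\alpha_l=d\Big(f'^*\xi+\sum_{i<l}c_{il}\,(u_i\bar\alpha_l-u_l\,f'^*\alpha_i)\Big)
\]
is parallel and non-zero, and it has a bounded primitive. So $\int\phi_j|\Theta|^2\leq C\int|\nabla\phi_j|\to0$, a contradiction.

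Thus $Z$ is a torus and $k=n$. Give $Z$ the flat metric with $\langle\alpha_i,\alpha_l\rangle=\langle\bar\alpha_i,\bar\alpha_l\rangle$. In the linear coordinates whose differentials are the $\alpha_i$, the map $J=f'+(u_1,\dots,u_n):M'\to Z$ is a local isometry homotopic to $f'$.

\medskip
\noindent{\bf Step 3.} The map $J$ is an embedding with small complement.

The smooth functions $\Phi_j(y)=\sum_{J(x)=y}\phi_j(x)$ converge in $L^1(Z)$ to the counting function $\#J^{-1}(y)$, and their gradients tend to $0$ in $L^1$. So the counting function equals some integer $m\geq1$ almost everywhere. As it is lower semicontinuous, it is at most $m$ everywhere, and the set $S$ where it is less than $m$ is closed. Over $Z\setminus S$, the map $J$ is an $m$-sheeted covering.

The functions $m-\Phi_j$ are at least $1$ on $S$ and tend to $0$ in $W^{1,p}(Z)$, because $\|\nabla\Phi_j\|_{L^p}\leq m\|\nabla\phi_j\|_{L^p}$. So $S$ has zero $p$-capacity, and its Hausdorff dimension is at most $n-p<n-2$ \cite[Section 4.7]{EG92}. Removing a closed set of Hausdorff dimension less than $n-2$ changes neither connectedness nor the fundamental group. This applies to $S\subset Z$ and to $J^{-1}(S)\subset M'$. Since $J$ is surjective on fundamental groups, we conclude that $m=1$. Hence $J$ is an isometry onto $Z\setminus S$.

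\medskip

It follows that $\hat M=\R^n\setminus\tilde S$, where $\tilde S$ is the preimage of $S$. The deck group $\Gamma$ acts on this connected open set by restrictions of Euclidean motions. It contains the lattice $\Gamma'$ with finite index and is torsion-free, so it acts freely and properly on $\R^n$. Therefore $M$ is the complement of $\tilde S/\Gamma$ in the closed flat manifold $\R^n/\Gamma$.

For the last assertion of Theorem \ref{Thm: rigidity}, apply this to the map of degree $\pm1$ constructed in the proof of Theorem \ref{Thm: main}. \qed

\end{document}
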